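\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Disc}{Disc}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Nodal deformations and framed mapping class groups]{Nodal deformations of plane curve singularities and framed mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
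Let $f$ be an isolated plane curve singularity, not of type $A_n$ or $D_n$, whose Milnor fiber has genus $g$. Portilla Cuadrado and Salter showed for $g\ge5$ that the geometric monodromy group of $f$ is the stabilizer of the Hamiltonian framing. We extend this from the smooth fibers to the Severi strata of the versal deformation. For every $k\le g-2$, the monodromy along the stratum of irreducible $k$-nodal curves is the whole stabilizer of the $k$ vanishing cycles in the framed mapping class group. We also show that a nonseparating multicurve can be contracted to nodes if and only if each of its components has winding number zero.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:\C^2\to\C$ be an isolated plane curve singularity, with Milnor fiber $\Sigma$ of genus $g$ and versal deformation space $V$. Away from the discriminant $\Disc\subset V$ the deformed curves form a surface bundle, whose monodromy is the \emph{geometric monodromy group} $\Gamma_f$. The Hamiltonian vector field gives $\Sigma$ a framing $\phi$, and $\Gamma_f$ lies in its stabilizer $\Mod(\Sigma)[\phi]$, the \emph{framed mapping class group}. Portilla Cuadrado and Salter \cite{PS} proved that the two groups coincide if $g\ge5$ and $f$ is not of type $A_n$ or $D_n$. They deduced that the vanishing cycles are the \emph{admissible} curves, that is, the nonseparating simple closed curves of winding number zero.

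The complement of the discriminant is only the first of the \emph{Severi strata}. For $0\le k\le g$, let $V^k\subset V$ be the set of curves that have connected normalization and exactly $k$ singular points, all of them nodes. Building on Shevchishin \cite{Sh}, Li, Li and Sun \cite{LLS} recently proved that $V^k$ is connected, and determined how its loops permute the nodes and their preimages. As they note, this does not determine the mapping classes induced by these loops. Neither does \cite{PS}: an element of $\Gamma_f$ that fixes $k$ vanishing cycles comes from some loop, but there is no evident reason why that loop should stay near $V^k$.

The discriminant has normal crossings along $V^k$, and a nearby smooth fiber carries $k$ disjoint vanishing cycles, forming a nonseparating multicurve $c$. Let $\Gamma_f(c)$ be the monodromy group of the complement of $\Disc$ in a thin tubular neighborhood of $V^k$. It preserves both $\phi$ and $c$. Our main result says that there is no other constraint, provided the normalizations have genus at least two.

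\begin{maintheorem}\label{thm:main}
Let $f$ be an isolated plane curve singularity, not of type $A_n$ or $D_n$, whose Milnor fiber $\Sigma$ has genus $g$. Let $0\le k\le g-2$, and let $c\subset\Sigma$ be the vanishing multicurve of a point of $V^k$. Then
\[
\Gamma_f(c)=\{h\in\Mod(\Sigma)[\phi]\mid h(c)=c\}.
\]
\end{maintheorem}

The case $k=0$ is the main theorem of \cite{PS}, now without the hypothesis $g\ge5$; every $f$ as above has $g\ge3$. Our proof uses neither that theorem nor the generating sets of Calderon and Salter \cite{CS} on which it rests, since these require genus five. (For generation results on closed surfaces of low genus, see Hamenst\"adt \cite{Ham}.) The description of vanishing cycles extends as well, for any number of curves.

\begin{maintheorem}\label{thm:VC}
Let $f$ be as above. A nonseparating multicurve in $\Sigma$ is the vanishing multicurve of a degeneration to a nodal curve in $V$ if and only if all of its components are admissible.
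\end{maintheorem}

\para{The normalizations} The normalizations of the curves in $V^k$ form a surface bundle. As soon as there is a node, the framing no longer constrains its monodromy.

\begin{maincor}\label{cor:norm}
For $f$ as above and $1\le k\le g-2$, the monodromy group of the bundle of normalizations over $V^k$ is the full mapping class group of the fiber.
\end{maincor}
\begin{proof}
The fiber has genus at least two, so its mapping class group is generated by nonseparating twists. Any nonseparating curve can be made admissible by sliding it repeatedly over a preimage of a node (\S\ref{ss:framings}). Now apply Theorem \ref{thm:main}.
\end{proof}

\para{The last two strata} We do not know whether Theorem \ref{thm:main} holds for $k=g-1$ and $k=g$, where the normalizations have genus one and zero. Genus two is needed in Theorem \ref{thm:gen} and in Lemma \ref{lem:core}.

\para{Outline of the argument} As in \cite{PS}, we find a core subsurface on which the monodromy is as large as possible, and then attach handles to it. Two new ingredients are needed.

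The first replaces divides, since the vanishing cycles of a divide are not known to survive when nodes are kept. We deform the parametrization of $f$ instead, and follow the collisions of its nodes in cusps, tacnodes and triple points. Section \ref{sec:sing} computes the monodromy of a collision, and Section \ref{sec:maximal} shows that there are enough collisions.

The second is a generation criterion for framed mapping class groups that holds in genus two when two boundary components have winding number zero (Theorem \ref{thm:gen}). Cutting along a vanishing cycle creates such a pair. The criterion is phrased in terms of the subsurface push subgroups of Salter \cite{Sal} and Calderon--Salter \cite{CS}, and the method of enlarging these one handle at a time is theirs. The core is built in Section \ref{sec:core} and the handles are attached in Section \ref{sec:attach}.

\section{Singularity theory}\label{sec:sing}

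\subsection{Severi strata}
Let $f$ have multiplicity $m$, delta invariant $\delta$ and $\nu$ branches, so that $g=\delta-\nu+1$. We take $V$ to be a sufficiently small ball, and refer to \cite{GLS} for deformation theory. Every small deformation of the parametrization of $f$ is induced from $V$. Suppose that a curve in $V$ has one singular point $f'$ and otherwise only nodes. Then the Milnor fiber $\Sigma(f')$ is a framed subsurface of $\Sigma$. By openness of versality, any small deformation of $f'$ can be carried out while each of the other nodes is independently kept or smoothed.

A curve in $V$ with $\delta$ nodes is \emph{maximal}. By \cite{Sh}, the maximal curves form a connected set, which lies in the closure of every component of the set of $k$-nodal curves. Fix a maximal curve, with set of nodes $Q$. Its normalization $X$ is a union of $\nu$ disks, and each $q\in Q$ has two preimages $q^\pm\in X$. We obtain $\Sigma$ by deleting small disks around $q^+$ and $q^-$ and gluing their boundaries to form a vanishing cycle $c_q$, for each $q$. The curves $c_q$ have winding number zero.

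For $B\subset Q$ put $c_B=\bigcup_{q\in B}c_q$, and let $\Sigma_B$ be $\Sigma$ cut along $c_B$. If $\Sigma_B$ is connected, it has genus $g-|B|$. Keeping the nodes in $B$ and smoothing the others selects a local sheet of the manifold of $|B|$-nodal curves. Let $\Gamma_B\le\Mod(\Sigma)[\phi]$ be the monodromy group of the complement of $\Disc$ in a tubular neighborhood of the component containing this sheet.

Suppose that a path of $|B|$-nodal curves leads from the sheet of $B$ to that of $B'$. Pushing it off $\Disc$ gives an element $\theta\in\Gamma_f$ with
\[
\theta(c_B)=c_{B'},\qquad \theta\,\Gamma_B\,\theta^{-1}=\Gamma_{B'}.
\]
We say that $\theta$ \emph{carries $B$ to $B'$}. If $B'=B$, then $\theta\in\Gamma_B$.

\subsection{Collisions}
Consider a path of maximal curves at the end of which one, two or three nodes \emph{collide} in a cusp, a tacnode or an ordinary triple point. Their preimages then merge in pairs. Transporting back the short arcs that join these pairs gives disjoint \emph{vanishing arcs} in $X$: one for a cusp, two for a tacnode and three for a triple point. In $\Sigma$ these arcs close up to a simple closed curve that crosses $c_q$ once for each colliding node $q$. We call it a \emph{cycle} of the collision. It is unique up to twists about those $c_q$.

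\begin{lemma}\label{lem:local}
Let $B\subset Q$.
\begin{enumerate}
\item $T_{c_q}\in\Gamma_B$ for all $q\in Q$. If $a$ is a cycle of a collision involving no node of $B$, then $T_a\in\Gamma_B$.
\item Suppose that $p,q$ collide in a tacnode. Then $B$ is carried to its image under the transposition $(p\,q)$ by an element $\theta$ that acts as a half-twist along each of the two vanishing arcs. The same holds if $p,q,p'$ collide in a triple point and $p'\notin B$. The two arcs are then the vanishing arc from $p$ to $q$, and the union of the other two vanishing arcs across $c_{p'}$.
\item Suppose that three nodes collide in a triple point, and that exactly one of them, $q$, lies in $B$. Let $P$ be the Milnor fiber of the triple point cut along $c_q$, a sphere with five holes. Then $\Gamma_B$ contains the twist about every curve in $P$ that separates the two sides of $c_q$. It also contains $(T_{c_q}T_a)^3$ for some curve $a$ that crosses $c_q$ once and misses the rest of $c_B$.
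\end{enumerate}
\end{lemma}
\begin{proof}
All assertions are local at the collision.

(1) One of the cycles is the vanishing cycle of the loop, bigon or triangle in the standard real picture \cite{AC}. The Picard--Lefschetz formula gives the claims.

(2) Let $s$ circle the origin in the family $y(y-x^2+s)=0$. For a triple point, smooth $p'$ to obtain $(xy-\eps)(x+y-s)=0$. As $s$ decreases to $2\sqrt\eps$, the two remaining nodes meet in a tacnode along the stated arcs.

(3) Consider the nodal cubics $F_3+F_2=0$, where the cubic form $F_3$ defines the triple point and $F_2$ is a small quadratic form. The normalization is the line of directions through the origin. Its three ends are the roots of $F_3$, and $q^\pm$ are the roots of $F_2$, which we may move freely. If $q^+$ or $q^-$ runs along an embedded arc to a root of $F_3$, the cubic splits into a line and a conic. The vanishing cycle of the new node surrounds the arc. Every curve in the statement is of this form or is parallel to $c_q$. If instead $q^+$ runs into $q^-$, the node becomes a cusp. A small loop around such a parameter has monodromy $(T_{c_q}T_a)^3$, up to a power of $T_{c_q}$.
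\end{proof}

\section{Maximal nodal deformations}\label{sec:maximal}

Choose coordinates in which the branches are $x=t^{m_i}$, $y=x\,z_i(t)$, with $m=\sum m_i$. We regard $x$, $y$ and $z$ as functions on $X$. Call $f$ \emph{elementary of type $(m_1,\dots,m_\nu)$} if the $z_i(0)$ are distinct and $z_i'(0)\ne0$ whenever $m_i>1$. For elementary $f$, perturb $x$ to have simple roots and keep $y=xz$. The only singularity is then an ordinary $m$-fold point, with branches $L_1,\dots,L_m$. Translating these gives a maximal curve with nodes $q_{jl}=L_j\cap L_l$.

Suppose that the parametrization of $f$ deforms to a curve with one singular point $f'$ and otherwise only nodes. Deform $f'$ further to a maximal curve, and let $X'\subset X$ be the preimage of a Milnor ball of $f'$. A \emph{tail} is an embedded arc in $X$ that crosses $\partial X'$ exactly once.

\subsection{Finding collisions}

\begin{lemma}\label{lem:absorb}
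Consider a path of parametrized curves with one ordinary multiple point and otherwise only nodes. Suppose that at its end a node $q$ falls into the multiple point, so that two branches $L,L'$ become tangent. Suppose that $q^\pm$ are joined to the preimages of the multiple point on $L$ and $L'$ by arcs that vary continuously, avoid the other preimages of singular points, and finally shrink along straight segments.

Then, after the multiple point is perturbed into nodes, $q$ collides with $L\cap L'$ in a tacnode. The vanishing arcs agree with the given arcs outside a Milnor ball of the multiple point.
\end{lemma}
\begin{proof}
Translate the other branches by tiny generic amounts. Until the straight stretch begins, the nodes so created stay in a Milnor ball that moves with the multiple point. During that stretch, those on $L$ and $L'$ keep nearly constant generic displacements from $L\cap L'$, so they miss the segments.
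\end{proof}

The next lemma uses the classical deformation of Scott, obtained by blowing up, translating and blowing down; see \cite{AC,dJvS}.

\begin{lemma}\label{lem:scott}
The parametrization of $f$ deforms to a curve with an elementary singularity $f'$ of type $(m_1,\dots,m_\nu)$ and otherwise only nodes. Each of these nodes collides in a tacnode with a node of $f'$. The vanishing arcs are tails, and outside $X'$ they are pairwise disjoint.
\end{lemma}
\begin{proof}
Perturb $z$ so that $(x,z):X\to\C^2$ is an immersion whose only singularities are nodes with distinct nonzero $x$-coordinates. Consider the curves $y=(x-s)z$. Away from $x=s$ they are isomorphic to the curve $(x,z)$, so the preimages of the nodes do not depend on $s$. For $s=0$ there is an elementary singularity $f'$ at the origin, with $X'=\{|x|\le\rho\}$ for some small $\rho$. For general $s$ there is an ordinary $m$-fold point at $(s,0)$.

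Join a point very near $0$ to the $x$-coordinates of the nodes by paths that are otherwise disjoint, avoid $0$, and leave the disk of radius $\rho$ once. As $s$ runs along one of them, Lemma \ref{lem:absorb} applies to the two lifts of the path that end at the preimages of the node.
\end{proof}

\begin{lemma}\label{lem:round}
Let $f$ be elementary with $m\ge3$, and put $n=m_\nu$. The parametrization of $f$ deforms to a curve with nodes $q_1,\dots,q_{m-1}$ and an elementary singularity $f'$ of type $(m_1,\dots,m_{\nu-1},n-1)$, the last entry being omitted if $n=1$. There are disjoint tails $\tau_l$ ending at $q_l^+$, and arcs $\sigma_l$ from $q_2^-$ to $q_l^-$ for $l\ne2$, with the following properties.
\begin{enumerate}
\item The $\sigma_l$ meet each other only at $q_2^-$, and they miss $X'$ and the tails.
\item For $l\ne2$, the nodes $q_2$, $q_l$ and the node $q_{2l}$ of $f'$ collide in a triple point. The vanishing arcs are $\sigma_l$ and two tails that agree with $\tau_2$ and $\tau_l$ outside $X'$.
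\item If $n\ge2$, then $q_2$ and $q_{12}$ collide in a tacnode, whose vanishing arcs are tails. Outside $X'$, one of them is $\tau_2$, and the other meets the $\tau_l$ and $\sigma_l$ only at $q_2^-$.
\end{enumerate}
If $n\ge2$, then $L_1$ lies on the last branch. Otherwise the choice of $L_1$ and $L_2$ is free.
\end{lemma}
\begin{proof}
On each disk but the last, add a tiny generic constant to $x$. If $n=1$, let $L_m$ be the last branch. If $n\ge2$, put
\[
x=(t^{n-1}-r^{n-1})(t-s),\qquad 0<r\ll s\ll1,
\]
on the last disk, and let $L_1$ and $L_m$ be the branches at $t=r$ and $t=s$. Keep $y=xz$. When $r$ and the tiny constants vanish, the germ at the origin is the union of $f'$ and the transverse branch $L_m$.

Choose local coordinates $(x,w)$ with $L_m=\{w=0\}$ and $L_l=\{w=\lambda_lx+\cdots\}$. Move $L_m$ to $\{w=\eps\}$, with $\eps$ on a generic ray $R$. It meets $L_l$ in a node $q_l$; let $q_l^+$ be its preimage on $L_l$. Let $\tau_l$ be the lift of $R$ under $w$ that runs from the origin of $L_l$ to $q_l^+$. These lifts are disjoint, and they are tails once $\eps$ is large compared with $r$ and the tiny constants. We construct the collisions for very small $\eps$ and then let $\eps$ grow along $R$.

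On $L_m$ the point $q_l^-$ lies at $x\approx\eps/\lambda_l$. Let the $\sigma_l$ be straight segments, bent slightly if three points are collinear. Given $l\ne2$, translate each $L_j$ with $j\ne2,l,m$ by a generic $\eps_j$ with $|\eps_j|\ll|\eps|$, and send $\eps$ to $0$ along $R$. The points $q_2^+$ and $q_l^+$ retrace $\tau_2$ and $\tau_l$. In the coordinate $x/\eps$ on $L_m$, the points $q_2^-$ and $q_l^-$ stay put. Each other point $q_j^-\approx(1-\eps_j/\eps)/\lambda_j$ runs to infinity along a ray, which we direct so as to miss $\sigma_l$. A change of the $\eps_j$ alters arcs only inside $X'$. This proves (1) and (2).

Now let $n\ge2$. To first order, moving $L_m$ amounts to adding $e\,x/(t-s)$ to $y$ on the last disk, where $e$ is a positive multiple of $\eps$. We take $e$ tiny, with generic argument, and move $s$ in two stages.

First decrease $s$ along the real axis until $s-r$ is much smaller than the differences between the slopes of $L_1,\dots,L_{m-1}$. A Milnor ball of the $m$-fold point, containing all the nodes, is carried along. We construct the $\sigma_l$ and the triple points at this value of $s$ and transport them back. This does not affect (2), because on $L_l$, $l<m$, the point $q_l^+$ is the only one outside the cluster of nodes of $f'$.

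For $l\ne1$, the point $q_l^-$ now lies at $t-s\approx e/(\mu_l-z(r))$, where $\mu_l$ is the slope of $L_l$. In the second stage, move $s$ so that $q_2^-$ travels along the real axis to $r$. The points $q_l^-$ with $l\ge3$ keep nearly constant nonreal displacements from $q_2^-$. The point $q_2^+$ runs straight into the origin of $L_2$, and at the end $L_1$ is tangent to $L_2$.

It remains to follow the preimages $t,t'$ of $q_1$. The equations $x(t)=x(t')$ and $y(t)=y(t')$ give
\[
(t-s)(t'-s)=e\,\frac{t-t'}{z(t)-z(t')}\approx\frac e{z'(0)}.
\]
In the first stage $t\approx r$, and in the second $t'-s\approx-(t-r)$. In both, $x(q_1)$ is therefore close to a positive multiple of $-e/z'(0)$, which is not real. On the real axis $x$ is real, up to an error in the second stage that is small compared with $x(q_1)$. So neither preimage of $q_1$ ever meets the real segment from $r$ to $s$.

Thus Lemma \ref{lem:absorb} applies to the $(m-1)$-fold point, with the arc $\tau_2$ and this segment. At the start of the second stage the segment misses the $\sigma_l$, whose directions are not real. Transport through the first stage modifies it only inside $L_m$, together with the $\sigma_l$. It also misses the lifts of $R$, on which $x$ is not real. This proves (3).
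\end{proof}

\subsection{Exchanging nodes}
The following is contained in \cite[Theorems 3.1 and 4.1]{LLS}. We include a short proof. Together with \cite{Sh}, it shows that $V^k$ is connected.

\begin{lemma}\label{lem:exchange}
Let $f$ be any isolated plane curve singularity. If $\Sigma_B$ and $\Sigma_{B'}$ are connected, then every bijection $B\to B'$ is induced by an element carrying $B$ to $B'$.
\end{lemma}
\begin{proof}
View the nodes as the edges of a graph whose vertices are the branches of $f$. By Lemma \ref{lem:scott}, each node can be exchanged with some node $q_{jl}$ of an elementary singularity. By Lemma \ref{lem:round}(3), and by permuting the roots of $x$, we can exchange $q_{jl}$ with $q_{j'l}$ whenever $L_j$ and $L_{j'}$ lie on one branch. So loops of maximal curves realize all permutations of parallel edges. Any three of the $L_j$ give a triple point. By Lemma \ref{lem:local}(2), we may therefore also transpose two sides of a triangle whose third side is not in $B$. Here a loop at $i$ and two edges $ij$ count as a triangle.

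Fix an edge $e_i$ from the vertex $1$ to each other vertex $i$. Suppose that $Q\setminus B$ contains edges $1j$ and $jl$ but no edge $1l$. Transposing $jl$ with $e_l$ keeps $Q\setminus B$ connected and gives $1$ a new neighbor. So we can arrange that no $e_i$ lies in $B$, and likewise for $B'$.

It remains to realize all permutations of the edges other than the $e_i$. Such an edge $1i$ can be transposed with an edge $ij$, using $e_j$, and with a loop at $1$ or at $i$, using $e_i$. To transpose $ij$ and $il$, with $1,i,j,l$ distinct, first transpose an edge $jl$ with $e_j$, using $e_l$. Then transpose $ij$ and $il$, and undo the first step. A singular branch meets every other branch at least twice, so these transpositions connect all the edges in question.
\end{proof}

If $m\ge3$, every edge that is not a loop is parallel to another edge or lies in a triangle. So every edge is missed by some spanning tree. We use this freely when choosing $B$.

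\section{Framings and the framed mapping class group}\label{sec:framed}

\subsection{Winding numbers}\label{ss:framings}
Let $S$ be a compact oriented surface with boundary and with a framing $\phi$. Write $M(S)=\Mod(S)[\phi]$ for the stabilizer of $\phi$ up to isotopy relative to the boundary. We recall some facts from \cite[\S2]{CS}. A mapping class lies in $M(S)$ if and only if it preserves the winding numbers of simple closed curves and of arcs joining distinct boundary components. For a curve or arc $x$ we have
\[
\phi(T_a(x))=\phi(x)+\langle x,a\rangle\phi(a).
\]

A \emph{hole} is a boundary component $\Delta$ of a subsurface, oriented with the subsurface on its left. Its \emph{order} is $-1-\phi(\Delta)$. The orders of the holes of a surface of genus $h$ sum to $2h-2$, and those of the two sides of a curve sum to $-2$. A curve that encloses several holes is, seen from outside, a hole whose order is the sum of theirs.

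Sliding a curve or arc over a hole of order $\kappa$ changes its winding number by $\pm\kappa$, according to the side on which the hole lies. So pushing the hole along a loop $\gamma$ changes $\phi(x)$ by $\pm\kappa\langle\gamma,x\rangle$. A \emph{pole} is a hole of order $-1$, that is, of winding number zero.

A surface of positive genus contains an admissible curve, by the Euclidean algorithm in a one-holed torus. If it also has a pole, then sliding over the pole produces nonseparating curves of every winding number. The same holds in genus at least two, where we can create poles by cutting along an admissible curve.

\subsection{Push subgroups}
Let $F$ be a framed surface with a hole $b^+$ of order zero. The framing extends over a disk capping $b^+$. Dragging this disk along a loop, with its direction held constant relative to the framing, gives an element of $M(F)$. These elements form a subgroup $\Pi(F)$, an image of the fundamental group of the capped surface. It generates the full disk-pushing group together with the twist about $b^+$.

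Call a curve $b\subset S$ \emph{regular} if it is nonseparating and has winding number $\pm1$. Its sides $b^+$ and $b^-$ have orders $0$ and $-2$. Let $\Pi(b)\le M(S)$ be the image of $\Pi(F)$, where $F$ is $S$ cut along $b$. The next lemma follows \cite{Sal,CS}.

\begin{lemma}\label{lem:push}
\begin{enumerate}
\item $\Pi(b)$ acts transitively on the admissible curves that cross $b$ once. If two such curves meet a subsurface $F$ with hole $b^+$ in single arcs and agree outside $F$, then they differ by an element of $\Pi(F)$.
\item Let $F$ be obtained from $F^+$ by cutting along a nonseparating arc or curve $\alpha$ that misses $b^+$. Suppose that a curve $d$ of winding number zero crosses $\alpha$ once, and that the arc $d\cap F$ does not separate $F$. Then $\Pi(F^+)\le\langle\Pi(F),T_d\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The disk-pushing group is transitive on embedded arcs from $b^+$ to a fixed point of another boundary component. So the curves differ by a framed push and a power of $T_b$. This power vanishes because both curves have winding number zero.

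(2) Choose a loop $\gamma$ in the capped surface $F$ that crosses $d$ once. Then $T_d(\gamma)$ crosses $\alpha$ once. Together with the loops in $F$, it generates the fundamental group of the capped surface $F^+$.
\end{proof}

\begin{lemma}\label{lem:conn}
Suppose that $S$ is connected and has genus at least three, or has positive genus and at least two poles. Then the graph of regular curves, with an edge for each pair that crosses once, is connected.

Consequently, if a subgroup $G\le M(S)$ contains $\Pi(b)$ and $T_a$ for one regular $b$ and one admissible $a$ crossing it once, then $G$ is transitive on such pairs $(b,a)$ and on admissible curves.
\end{lemma}
\begin{proof}
We use Putman's observation \cite{Put}: a graph is connected if a group acts transitively on its vertices and each generator keeps a base vertex in its component.

Suppose first that $S$ has poles $u,v$, and cap them to obtain $\bar S$. The group $\Mod(\bar S)$ is generated by twists about curves that meet a given nonseparating curve at most once. So the graph of oriented nonseparating curves in $\bar S$, with edges as above, is connected. Each edge lifts to $S$, and by pushing $u$ we can give both curves winding number $1$. It therefore suffices to connect two curves of winding number $1$ that are isotopic in $\bar S$.

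Such curves differ by a sequence of slides over $u$ and $v$. A slide $z\mapsto z_\tau$ is specified by a \emph{tether} $\tau$, an arc from $z$ to $u$ or $v$. Call two tethers on the same side of $z$ \emph{compatible} if they are disjoint and end on different poles. Any two tethers on the same side are linked by a chain of compatible pairs. Indeed, the braid group of $u$ and $v$ in the complement of $z$ is transitive on tethers. It is generated by pushes of $v$ that miss a base tether to $u$, and by a half-twist that takes this tether to a compatible one.

If $\tau,\tau'$ are compatible, then $z_\tau$ and $z_{\tau'}$ are both one slide away from the curve $z_{\tau\tau'}$ obtained by doing both slides. So a local maximum $h$ of the winding number along the sequence can be replaced by a zigzag between $h-1$ and $h-2$, as in Bestvina--Brady Morse theory \cite{BB}. Minima are treated likewise. We may thus assume that the winding numbers alternate between $1$ and $2$. It remains to connect $z_\tau$ to $z_{\tau'}$ when $\phi(z)=2$ and $\tau,\tau'$ are compatible.

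These curves lie in the annulus between $z$ and $z_{\tau\tau'}$, which contains $u$ and $v$. There are two arcs across this annulus that meet each of them once and differ by a slide over $u$. Close both up by one arc outside the annulus. One of the resulting curves has odd winding number, and twisting it about $z$ makes it regular. It is then adjacent to both $z_\tau$ and $z_{\tau'}$.

Now let $S$ have genus at least three. For each admissible $a$, the regular curves of $S$ cut along $a$ lie in one component, by the case just treated. Every regular curve arises in this way. If $a$ and $a'$ are disjoint, some component of their complement has positive genus and a pole, and so contains a regular curve. The graph of admissible curves, with edges for disjoint pairs, is connected in genus at least three by Calderon--Russell \cite{CR}. This proves connectivity.

If regular curves $b,b'$ cross once, then $a'=T_b^{\pm1}(b')$ is admissible for one choice of sign, it crosses $b$ once, and $b'=T_{a'}^{\pm1}(b)$. With Lemma \ref{lem:push}(1), this gives transitivity on pairs. Finally, every admissible curve is crossed once by a regular curve: take any curve crossing it once, and slide over a pole or over a side of another admissible curve.
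\end{proof}

\subsection{Generating $M(S)$}
Call $S$ \emph{large} if it is connected and has genus at least three, or has genus two and at least two poles.

\begin{theorem}\label{thm:gen}
Let $S$ be large, let $b$ be regular, and let $a$ be an admissible curve that crosses $b$ once. Then $M(S)=\langle\Pi(b),T_a\rangle$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:conn}, the right side is the group $G_\phi$ generated by all admissible twists and all the groups $\Pi(b')$. This group depends only on the winding numbers of closed curves. We note two kinds of elements in it.
\begin{enumerate}
\item[(i)] Let $e$ bound a one-holed torus that contains an admissible curve crossed once by a curve of winding number $0$ or $\pm1$. Then $T_e\in G_\phi$. In the first case use the chain relation. In the second, the torus contains a regular curve $b'$, and $T_e^{\pm1}$ is the framed push of $b'^+$ around $b'^-$.
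\item[(ii)] If $u$ is a pole of $S$, then $T_u\in G_\phi$. Indeed, the push of $b^+$ around $u$ is $(T_dT_u^{-1})^{\pm1}$ with $d$ admissible.
\end{enumerate}

In Steps 1--3 we assume that $S$ has genus at least two and has poles $u,v$. We work modulo $T_u$, so that $u$ becomes a marked point. Let $\pi$ be the fundamental group, based at $u$, of $S$ with $u$ filled in. We identify $\pi$ with the point-pushing subgroup \cite[\S4.2]{FM}. A simple loop around a hole is given the name of that hole.

\para{Step 1} \emph{Let $Z\subset S$ be a four-holed sphere whose holes include $u$, $v$ and a side $w$ of an admissible curve. Then $G_\phi$ contains the commutator subgroup of $\pi_1(Z,u)$.}

It suffices to show that $v^{-1}wvw^{-1}\in G_\phi$ for every standard pair of generators $w,v$. The complement of $Z$ is connected and has positive genus, and the other side $\bar w$ of $w$ is one of its poles. So it contains a nonseparating curve with a side $y$ of order $1$. Join $\bar w$ and $y$ to $Z$ by disjoint arcs. This gives a planar surface $P$ such that $\pi_1(P,u)$ is free on standard generators $w,v,\bar w,y$, in this cyclic order.

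The simple loops $vy$ and $\bar wy$ surround holes of order zero, which are sides of regular curves. In a four-holed sphere, the push groups of all four holes have the same commutator subgroup, since each generates the mapping class group together with the center. So $[w,vy]$ and $[w,\bar wy]$ lie in the push groups of these regular curves. The same argument applies to their conjugates in $\pi_1(P,u)$, and so $G_\phi$ contains their normal closure there. Modulo this normal closure,
\[
v^{-1}wv=ywy^{-1}=\bar w^{-1}w\bar w.
\]
It therefore suffices to show that $G_\phi$ contains
\[
\bar w^{-1}w\bar ww^{-1}=\bar w^{-1}(w\bar w)\bar w\cdot(w\bar w)^{-1}=T_{e'}^{\pm1}T_e^{\mp1}.
\]
Here $e$ is the curve parallel to the loop $w\bar w$ that encloses $w$ and $\bar w$ but not $u$, and $e'$ is its image under the push $\bar w^{-1}$.

Each of $e,e'$ bounds a one-holed torus containing the admissible curve $w$ and a curve that crosses $w$ once. The winding numbers of these two crossing curves differ by $\pm1$, since the curve enclosing $u$ and $\bar w$ has winding number $\pm1$. We are free to twist the arcs to $\bar w$ and $y$ about the curve enclosing these two holes. This fixes the loops $w$ and $v$, and each twist shifts both winding numbers by one. So we may assume that they are $0$ and $\pm1$. Then (i) applies to both $e$ and $e'$.

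\para{Step 2} \emph{If a nonseparating simple loop $x$ and a simple loop $v$ around the pole $v$ meet only at $u$, then $[x,v]\in G_\phi$.}

For an arc $\beta$ from $u$ to $v$, let $A_\beta$ be the twist about the curve that surrounds $u\cup\beta\cup v$. This curve separates, so $A_\beta$ normalizes $G_\phi$. We must show that $A_\beta\equiv A_{\beta'}$ modulo $G_\phi$ whenever $\beta,\beta'$ are disjoint and $\beta\cup\beta'$ is nonseparating.

We have $\beta'=T_d^{\pm1}(\beta)$, where $d$ follows $\beta\cup\beta'$ with $u$ on its left and $v$ on its right. Induct on $j=|\phi(d)|=|\phi(\beta')-\phi(\beta)|$. If $j=0$, the two twists are conjugate by $T_d\in G_\phi$. If $j=1$, one of the two curves parallel to $\beta\cup\beta'$ is admissible, and Step 1 applies.

Let $j\ge2$. The complement of $\beta\cup\beta'$ is connected and has positive genus, so it contains a curve of winding number zero that does not separate it. Slide $\beta$ over a side of this curve, in the direction that brings $\phi(\beta)$ closer to $\phi(\beta')$, and call the result $\beta''$. The pairs $(\beta,\beta'')$ and $(\beta'',\beta')$ are of the same kind, with invariants $1$ and $j-1$.

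\para{Step 3} \emph{$G_\phi=M(S)$.}

Once $u$ is filled in, the mapping class group is generated by nonseparating twists, and each of these lifts to an admissible twist. So it suffices to prove that $M(S)\cap\pi\le G_\phi$.

A push preserves the winding numbers of all curves, and of all arcs not ending on $u$, exactly when it lies in $K=[\pi,\pi]$. The change in the winding number of an arc from $u$ to $v$ defines a homomorphism $\chi:K\to\Z$, and $M(S)\cap\pi=\ker\chi$. If $\gamma_0$ is a simple loop bounding a one-holed torus, then $\chi(\gamma_0)=\pm2$. Put $R=K\cap G_\phi$. This is a normal subgroup of $K$ contained in $\ker\chi$.

The commutators of Step 2 form a set invariant under $\Mod(S)$. They generate a normal subgroup $N$ of $\pi$ with $N\le R$, and $v$ is central in $\pi/N$. Let $h$ be a push of the pole $v$. Then $h$ multiplies each element of $\pi/N$ by a power of $v$, so it acts trivially on $K/N$. Hence
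\[
K\cap G_{h\cdot\phi}=hRh^{-1}=R.
\]

Any nonseparating curve $d$ is admissible for $h\cdot\phi$, for a suitable such $h$. Thus $T_d$ normalizes $R$. Moreover, for $\gamma\in K$,
\[
[T_d,\gamma]=T_dT_{\gamma(d)}^{-1}\in K\cap G_{h\cdot\phi}=R.
\]
Nonseparating twists generate $\Mod(S)$, so $\Mod(S)$ acts trivially on $K/R$.

The $\Mod(S)$-orbit of $\gamma_0$ generates $K$. To see this, note that it generates a normal subgroup of $\pi$, modulo which any two simple loops that cross once commute. A nonseparating simple loop generates $\pi$ together with the simple loops that cross it once, so it becomes central. Such loops generate $\pi$, so the quotient is abelian. It follows that $K/R$ is generated by $\gamma_0$. Since $\chi(\gamma_0)\ne0$, we get $R=\ker\chi$.

\para{Step 4} Let $S$ have genus at least three and let $h\in M(S)$. By Lemma \ref{lem:conn}, after multiplying by an element of $G_\phi$ we may assume that $h$ is the identity on the one-holed torus spanned by $a$ and $b$. Let $e$ be the boundary of this torus. Multiplying by a power of $T_e\in G_\phi$, we may also assume that $h$ preserves the winding number of an arc from $e$ to $\partial S$. Then $h\in M(S')$, where $S'$ is $S$ cut along $a$. By Step 3 for $S'$, we have $h\in G_\phi$.
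\end{proof}

In genus at least five, the following is essentially the stabilization step of \cite[Theorem B]{CS}.

\begin{corollary}\label{cor:stab}
Let $S$ be obtained from $S^+$ by cutting along an arc or curve $\alpha$, and suppose that both are large. Let $d$ be a curve of winding number zero that crosses $\alpha$ once, such that the arc $d\cap S$ does not separate $S$. Then $M(S^+)=\langle M(S),T_d\rangle$.
\end{corollary}
\begin{proof}
The surface $S$ cut along $d$ has genus at least two, or has genus one and a pole. So it contains a regular curve $b$ that does not separate it. By Lemma \ref{lem:push}(2), the right side contains the group $\Pi(b)$ of $S^+$. It also contains $T_a$ for an admissible $a\subset S$ crossing $b$ once. Apply Theorem \ref{thm:gen}.
\end{proof}

\section{Constructing the core}\label{sec:core}

\begin{definition}
Let $B\subset Q$. Let $Y\subset\Sigma$ be a subsurface such that each component of $c_B$ lies inside $Y$ or is disjoint from it, and let $Y_B$ be $Y$ cut along $c_B$. We call $Y$ \emph{$B$-saturated} if $Y_B$ is large and $M(Y_B)$ maps into $\Gamma_B$.
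\end{definition}

If $Y$ is $B$-saturated and an element supported in $Y$ carries $B$ to $B'$, then $Y$ is $B'$-saturated. In particular, suppose that $Y\supset\Sigma(f')$ and that $\Sigma(f')_B$ is connected. By Lemma \ref{lem:exchange} for $f'$, we may then \emph{rearrange $B$ inside $f'$}: we may replace the nodes of $f'$ that lie in $B$ by any equally many others that keep $\Sigma(f')_B$ connected. We write $N(\cdot)$ for a regular neighborhood.

\begin{lemma}\label{lem:core}
Let $Y_0$ be the Milnor fiber of a triple point that has exactly one of its nodes in $B$. Let $a_1,a_2$ be cycles of collisions involving no node of $B$. Suppose that $a_1$ meets $Y_0$ in one arc, that $a_2$ meets $Y_0\cup N(a_1)$ in one arc, and that $Y=Y_0\cup N(a_1)\cup N(a_2)$ has connected boundary. Then $Y$ is $B$-saturated, and $Y_B$ has genus two.
\end{lemma}
\begin{proof}
The surface $P=(Y_0)_B$ has two poles and three holes of order zero. The curve $a_1$ joins two of the latter; put $P_1=P\cup N(a_1)$. The curve $a_2$ joins the resulting boundary component to the third hole, $b$. Thus $Y_B$ has genus two and two poles, $b$ is regular in $Y_B$, and $a_2$ crosses $b$ once. Let $G\le M(Y_B)$ be the preimage of $\Gamma_B$. It contains $T_{a_1}$ and $T_{a_2}$. By Theorem \ref{thm:gen}, we need only show that $\Pi(b)\le G$.

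With $b$ capped, the fundamental group of $P$ is generated by simple loops that separate the poles. The framed push along such a loop is $T_dT_{d'}^{-1}$, where $d$ and $d'$ both separate the poles. So $\Pi(P)\le G$ by Lemma \ref{lem:local}(3), and then $\Pi(P_1)\le G$ by Lemma \ref{lem:push}(2).

The surface $Y_B$ cut along $b$ consists of $P_1$ and a collar of $b^-$, joined by a band along $a_2$. Cutting it along an arc $\alpha$ across the collar gives back $P_1$, up to isotopy. Choose a nonseparating curve in $P_1\setminus a_2$ with a side $y$ of order $1$. Let $d$ enclose $y$, $b^-$, and an arc from $y$ to $b^-$ that runs through the band beside $a_2$. The orders of $y$ and $b^-$ sum to $-1$, so $\phi(d)=0$. The curve $d$ crosses each of $\alpha$ and $a_2$ once, and it meets $P_1$ in a nonseparating arc.

For one choice of sign, $a'=T_d^{\pm1}(a_2)$ is the curve $a_2$ slid over $y$, up to twisting about $b$. So $a'$ is admissible, crosses $b$ once, and agrees with $a_2$ outside $P_1$. By Lemma \ref{lem:push}(1), $T_{a'}\in G$. Since $d=T_{a_2}^{\pm1}(a')$, also $T_d\in G$. Lemma \ref{lem:push}(2) now gives $\Pi(b)\le G$.
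\end{proof}

Suppose that $a_1$ or $a_2$ passes through a node $q$ outside $Y_0$, and that $c_q$ meets $Y$ in a single arc. This arc is crossed once by that cycle, so it is nonseparating. By Corollary \ref{cor:stab} and Lemma \ref{lem:local}(1), $Y$ stays saturated when we add $N(c_q)$ for each such $q$. We call this \emph{completing} the core.

\begin{lemma}\label{lem:cusps}
If $f$ is elementary of type $(2,1)$, then $\Sigma=Y_0\cup N(a_1)$, where $Y_0$ is the Milnor fiber of a triple point and $a_1$ is a cusp cycle of the node on the singular branch that meets $Y_0$ in one arc. If $f$ is elementary of type $(3)$, then $\Sigma$ is $B$-saturated for $|B|=1$.
\end{lemma}
\begin{proof}
On the singular branch give $x$ simple real roots, and keep $y=xz$. This produces a triple point. Take two consecutive roots. Translate the remaining branch of the triple point so that it meets the two corresponding branches at nonreal values of $x$, and let the two roots merge. Their node becomes a cusp. Outside $Y_0$ its vanishing arc is the real segment between the roots. This proves the first assertion. In type $(3)$ there are two such segments, and Lemma \ref{lem:core} applies to their cycles.
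\end{proof}

\section{The attaching sequence}\label{sec:attach}

\subsection{Attaching a node}
Let $Y$ be $B$-saturated, and let $q\in B$ be a node with $c_q$ disjoint from $Y$. Suppose that $q$ takes part in a collision. Assume that each of the two arcs ending at $q^\pm$ starts at a curve $c_p\subset Y$ and crosses $\partial Y$ once. Let $Y^+$ be the union of $Y$ with neighborhoods of these arcs and of $c_q$.

\begin{lemma}\label{lem:attach}
The surface $Y^+$ is $B$-saturated in each of the following cases.
\begin{enumerate}
\item The two arcs are those of Lemma \ref{lem:local}(2), joining $q$ to a node $p\in B$.
\item The node $q$ collides in a triple point with nodes $p,p'\notin B$, the vanishing arc from $p$ to $p'$ lies in $Y$, and $c_p\cup c_{p'}$ does not separate $Y_B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The surface $Y_B^+$ has two new poles, which we also call $q^\pm$. Continue the two arcs beyond them to arcs $\alpha^\pm$ from $q^\pm$ to $\partial Y^+$. Cutting $Y_B^+$ along $\alpha^+\cup\alpha^-$ gives back $Y_B$. We shall find admissible curves $d^\pm\subset Y_B^+$ with $T_{d^\pm}\in\Gamma_B$, such that $d^\pm$ crosses $\alpha^\pm$ once and misses $\alpha^\mp$. Each will be a nonseparating curve slid over $q^\pm$, so it will meet $Y_B$ in a nonseparating arc. Two applications of Corollary \ref{cor:stab} then finish the proof.

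(1) The element $\theta$ of Lemma \ref{lem:local}(2) lies in $\Gamma_B$. So $\Gamma_B$ contains the twist about every admissible curve in $\theta(Y_B)$, which is the complement of $\theta(\alpha^+)\cup\theta(\alpha^-)$. The arcs $\alpha^\pm$ and $\theta(\alpha^\pm)$ are disjoint, and they join the four poles $q^\pm,p^\pm$ to $\partial Y^+$. Their complement is connected and has genus at least two, so it contains a regular curve $b$. Let $d^\pm$ enclose $b^+$, $q^\pm$ and an arc between them in this complement.

(2) Let $b$ be the hole of the Milnor fiber of the triple point that bounds a pair of pants with $c_p$ and $c_{p'}$. It lies in $Y_B$ and is nonseparating there. Let $d^\pm$ enclose $b$, $q^\pm$ and an arc between them that lies in this Milnor fiber and misses $\alpha^+\cup\alpha^-$. Then $T_{d^\pm}\in\Gamma_B$ by Lemma \ref{lem:local}(3).
\end{proof}

\subsection{Normalizations of genus two}

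\begin{proposition}\label{prop:two}
If $f$ is not of type $A_n$ or $D_n$, and $\Sigma_B$ is connected of genus two, then $\Sigma$ is $B$-saturated.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:exchange} it suffices to treat one such $B$.

\para{Elementary singularities} Here $f$ has type $(3)$, which is covered by Lemma \ref{lem:cusps}, or else $m\ge4$. We induct on $m$, using Lemma \ref{lem:round} and its notation. Order the branches so that $m_\nu$ is minimal.

Suppose first that $f$ has type $(1,1,1,1)$. Take $Y_0=\Sigma(f')$ and $B=\{q_{13}\}$. Let $a_1,a_2$ be cycles of the triple points with $l=1$ and $l=3$, chosen to run in parallel along $\tau_2$ and across $c_{q_2}$. Lemma \ref{lem:core} applies, and the completed core is $\Sigma$.

In the other cases we define a set $E$ and a curve $a$. If $n\ge2$, let $E=\{q_2\}$ and let $a$ be a cycle of the tacnode of $q_2$ and $q_{12}$. If $n=1$, let $E=\{q_1,q_2\}$ and let $a$ be a cycle of the triple point of $q_1,q_2,q_{12}$. Put $Y=\Sigma(f')\cup N(a)\cup N(c_E)$. We claim:
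\begin{itemize}
\item[$(*)$] $Y$ is $B$-saturated whenever $\Sigma(f')_B$ is connected of genus one and the nodes $q_l$ outside $B$ are exactly those of $E$.
\end{itemize}
By rearranging inside $f'$, it suffices to find one such $B$.

If $f$ has type $(2,2)$ or $(2,1,1)$, then $f'$ has type $(2,1)$. Take $L_1$ on its smooth branch. Then $a$ joins the two boundary components of $\Sigma(f')$. Apply Lemma \ref{lem:core} with $a_1$ from Lemma \ref{lem:cusps} and $a_2=a$, keeping in $B$ the one node of $f'$ that neither cycle uses. The completed core is $Y$, which proves $(*)$.

In all remaining types the inductive hypothesis applies to $f'$. Choose $B$ containing $q_{12}$, $q_2$ and all $q_l\notin E$, with $q_1\notin B$ if $n=1$, and with $\Sigma(f')_B$ connected of genus two. By Lemma \ref{lem:attach}(1), the surface $Y'=\Sigma(f')\cup N(a)\cup N(c_{q_2})$ is saturated. Rearrange inside $f'$ so that $q_{12}\notin B$ and $c_{q_{12}}$ does not separate $\Sigma(f')_B$. Then transpose $q_{12}$ and $q_2$ by Lemma \ref{lem:local}(2), which uses an element supported in $Y'$. Now $B$ is as in $(*)$. If $n\ge2$, then $Y=Y'$. If $n=1$, then $c_{q_1}$ meets $Y'_B$ in one nonseparating arc, and Corollary \ref{cor:stab} adds it. This proves $(*)$.

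We attach the nodes $q_l\notin E$ one at a time. Rearrange inside $f'$ so that $q_{2l}\notin B$ and $c_{q_{2l}}$ does not separate $\Sigma(f')_B$. Both sides of $c_{q_2}$ are joined to $\Sigma(f')$ along $a$, so $c_{q_2}\cup c_{q_{2l}}$ is nonseparating. Hence Lemma \ref{lem:attach}(2) applies to the triple point of $q_l,q_2,q_{2l}$. At the end, $X'$ and the arcs used form a contractible subset of each disk of $X$ that contains all preimages of nodes. So the saturated subsurface is isotopic to $\Sigma$.

\para{General singularities} Let $f'$ be as in Lemma \ref{lem:scott}, and call the nodes outside $f'$ \emph{extra}. Since $f$ is not of type $A_n$, we have $m\ge3$. We first find a saturated subsurface $Y\supset\Sigma(f')$ with $Y_B$ of genus two.

If $f'$ has type $(3)$, or if $m\ge4$, take $Y=\Sigma(f')$.

Let $f'$ have type $(2,1)$. The two branches of $f$ meet with multiplicity at least three, since $f$ is not of type $D_n$. So some extra node joins them. Let $a_2$ be its tacnode cycle, take $a_1$ from Lemma \ref{lem:cusps}, and let $Y$ be the completed core.

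Let $f'$ have type $(1,1,1)$. Each branch of $f$ is tangent to another one, since $f$ is not of type $D_n$. So there are extra nodes joining two different pairs of branches. Let $a_1,a_2$ be their tacnode cycles, and let $Y$ be the completed core.

Put all extra nodes not yet used into $B$. In each of the three cases, any given node $p$ of $f'$ can be moved into $B$ by rearranging inside $f'$. So Lemmas \ref{lem:scott} and \ref{lem:attach}(1) attach the remaining extra nodes one at a time. The result is isotopic to $\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We may assume that $c=c_B$, where $|B|=k$ and $\Sigma_B$ is connected, so that $\Gamma_f(c)=\Gamma_B$. Fix nodes $p,p',q$ that collide in a triple point. If $1\le k\le g-2$, then by Lemma \ref{lem:exchange} we may assume that $q\in B$ and $p,p'\notin B$: choose $Q\setminus B$ to contain $p$, $p'$ and a spanning tree that misses $q$.

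We first show, by downward induction on $k$, that $\Sigma$ is $B$-saturated. The case $k=g-2$ is Proposition \ref{prop:two}. Suppose that the claim holds for some $k\ge1$, and put $B'=B\setminus\{q\}$. The elements of $M(\Sigma_B)$ come from loops that do not permute the nodes in $B$. These loops can be pushed into the stratum where $q$ is smoothed, so $M(\Sigma_B)$ maps into $\Gamma_{B'}$. A cycle $d$ of the triple point crosses $c_q$ once, and $T_d\in\Gamma_{B'}$. By Corollary \ref{cor:stab} with $\alpha=c_q$, the surface $\Sigma$ is $B'$-saturated. For $k=0$ this proves the theorem.

Let $k\ge1$, and let $h\in\Mod(\Sigma)[\phi]$ preserve $c_B$. By Lemma \ref{lem:exchange}, the group $\Gamma_B$ induces every permutation of $B$. By Lemma \ref{lem:local}(3) and conjugation, it contains an element $\iota_q=(T_{c_q}T_a)^3$ for each $q\in B$. This element reverses $c_q$ and fixes the other components of $c_B$. So we may assume that $h$ fixes each component of $c_B$ with its orientation, and we lift $h$ to $\Mod(\Sigma_B)$.

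The lift preserves the winding numbers of closed curves and of arcs between components of $\partial\Sigma$. It also preserves those of arcs joining the two sides of a curve $c_q$, because these close up in $\Sigma$. It may change the winding number of an arc from $c_q$ to $\partial\Sigma$ by some integer $n_q$. Now $\iota_q^2$ is the twist about the boundary of a one-holed torus containing $c_q$. Multiplying by it changes $n_q$ by $\pm1$ and leaves the other integers unchanged. So we may assume that all $n_q$ vanish. Then the lift lies in $M(\Sigma_B)$, and $h\in\Gamma_B$. \qed

\subsection{Proof of Theorem \ref{thm:VC}}
Vanishing cycles are admissible \cite{PS}. Conversely, let $c$ be a nonseparating multicurve with $k$ admissible components, and choose $B$ with $|B|=k$ and $\Sigma_B$ connected. If $S$ is $\Sigma$ cut along fewer than $k$ components of $c$, then $S$ satisfies the hypotheses of Lemma \ref{lem:conn}. So $M(S)$ is transitive on admissible curves. Moving one component at a time, we find $h\in\Mod(\Sigma)[\phi]$ with $h(c_B)=c$. By the case $k=0$ of Theorem \ref{thm:main}, $h$ is the monodromy of a loop in $V\setminus\Disc$. Traverse this loop backwards and then contract $c_B$. The vanishing multicurve of this degeneration is $c$. \qed

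\end{document}
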